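\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[french,english]{babel}

\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\IH}{\mathcal{H}}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}
\newtheorem*{theo}{Th\'eor\`eme}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Reducibility of the Lawrence--Krammer representation\\ from the eigenvalues of one braid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\selectlanguage{english}
\maketitle

\begin{abstract}
\noindent Levaillant determined the complex parameters $(l,r)$ at which the Lawrence--Krammer representation is reducible. We give a short proof of her theorem, uniform in the number of strands. Homomorphisms from a Hecke algebra module to the representation correspond to certain eigenvectors of a single braid, with eigenvalue $l^{-1}$. The exceptional values of $l$ are then read off from five Young tableaux. The same computation gives all the invariant subspaces.

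\selectlanguage{french}
\begin{center}{\bf R\'esum\'e}\end{center}
\noindent Nous donnons une preuve courte du crit\`ere de r\'eductibilit\'e de Levaillant pour la repr\'esentation de Lawrence--Krammer. Tout se ram\`ene aux valeurs propres d'une seule tresse, que l'on lit sur cinq tableaux de Young. Ce calcul fournit aussi tous les sous-espaces stables.
\end{abstract}

\selectlanguage{french}
\section*{Version fran\c{c}aise abr\'eg\'ee}

Soit $\V$ la repr\'esentation de Lawrence--Krammer \`a $n\ge 3$ brins, de param\`etres $l$ et $r$. Son irr\'eductibilit\'e g\'en\'erique est \'etablie dans \cite{Z,CGW,MA}, et Bigelow \cite{BI} a \'etudi\'e l'une de ses sp\'ecialisations r\'eductibles. Le r\'esultat ci-dessous est d\^u \`a Levaillant \cite{L1,L2}, avec une preuve d\'etaill\'ee du crit\`ere dans \cite{LW}. Il d\'ecoule aussi des travaux de Rui et Si \cite{RS} sur les d\'eterminants de Gram. Notre preuve n'utilise ni r\'ecurrence sur $n$, ni d\'eterminant de Gram. Elle consiste \`a diagonaliser la tresse $g_{n-1}\cdots g_1g_1\cdots g_{n-2}$ sur des espaces de dimension au plus $2$.

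\begin{theo}
Supposons $r^{2k}\neq1$ pour $1\le k\le n$. La somme des sous-modules propres de $\V$ est la somme directe, sans multiplicit\'e, des modules de Specht suivants: $S^{(n)}$ si $l=r^{3-2n}$, $S^{(n-1,1)}$ si $l=\pm r^{3-n}$, $S^{(n-2,2)}$ si $l=r$ et $n\ge4$, et $S^{(n-2,1,1)}$ si $l=-r^3$. Si aucune de ces conditions n'est remplie, $\V$ est irr\'eductible.
\end{theo}

\selectlanguage{english}
\section{The representation}

Fix $n\ge3$ and nonzero complex numbers $l,r$ such that $m=r^{-1}-r$ is nonzero. All modules are finite-dimensional over $F=\mathbb{Q}(l,r)$. The BMW algebra $\B$ of type $A_{n-1}$ is the quotient of the group algebra of the braid group, with Artin generators $g_1,\dots,g_{n-1}$, by the relations
\[
g_ke_k=l^{-1}e_k,\qquad e_kg_{k\pm1}e_k=l\,e_k,\qquad\text{where }\ e_k=\tfrac{l}{m}(g_k^2+mg_k-1).
\]
Setting every $e_k$ equal to $0$ gives the Iwahori--Hecke algebra $\IH_n$. Empty products of generators are equal to $1$. The braid relations give
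\begin{equation}\label{shift}
g_{k+1}(g_a\cdots g_b)=(g_a\cdots g_b)g_k,\qquad
g_k(g_b\cdots g_a)=(g_b\cdots g_a)g_{k+1}
\end{equation}
for $a\le k<b$.

The Lawrence--Krammer representation is the $\B$-module $\V$ with basis $w_{ij}$, $1\le i<j\le n$, and action
\begin{equation}\label{LK}
\begin{aligned}
g_kw_{k,k+1}&=l^{-1}w_{k,k+1},\\
g_kw_{ij}&=r\,w_{ij} &&(i,j\notin\{k,k+1\}),\\
g_kw_{ik}&=w_{i,k+1} &&(i<k),\\
g_kw_{kj}&=w_{k+1,j} &&(j>k+1),\\
g_kw_{i,k+1}&=w_{ik}-m\,w_{i,k+1}+m\,l^{-1}r^{i+1-k}\,w_{k,k+1} &&(i<k),\\
g_kw_{k+1,j}&=w_{kj}-m\,w_{k+1,j}+m\,r^{j-k-2}\,w_{k,k+1} &&(j>k+1).
\end{aligned}
\end{equation}
This is the module $\V^{(n)}$ of \cite{L1}, written in the basis of \cite[\S2]{LW}. Up to equivalence, the operators $r^{-1}g_k$ form Krammer's representation \cite{K1,K2} with $q=r^{-2}$ and $t=r^3/l$.

We shall work with coordinates. The dual $S^*$ of a left module $S$ is a right module, by $(\xi g)(v)=\xi(gv)$. Let $x_{ij}\in\V^*$ be the coefficient of $w_{ij}$. Transposing \eqref{LK} gives two kinds of relations. Those of the first kind do not involve $l$:
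\begin{equation}\tag{A}
x_{ij}g_k=r\,x_{ij}\quad(i,j\notin\{k,k+1\}),\qquad xg_k=x',\qquad x'g_k=x-mx',
\end{equation}
where $(x,x')$ stands for $(x_{ik},x_{i,k+1})$ with $i<k$, or for $(x_{kj},x_{k+1,j})$ with $j>k+1$. There remains one relation for each $k$:
\begin{equation}\tag{B$_k$}
x_{k,k+1}g_k-m\!\sum_{j>k+1}\!r^{j-k-2}x_{k+1,j}
=l^{-1}\Bigl(x_{k,k+1}+m\sum_{i<k}r^{i+1-k}x_{i,k+1}\Bigr).
\end{equation}

The only outside result needed for the main theorem is the classical seminormal form of $\IH_n$, due to Hoefsmit \cite{H}; see \cite[\S3]{R} or \cite[Chapter 3]{M}. Put
\[
L_k=(g_{k-1}\cdots g_1)(g_1\cdots g_{k-1}).
\]
If $r^{2k}\ne1$ for $1\le k\le n$, then $\IH_n$ is split semisimple, and its simple modules $S^\lambda$ are indexed by the partitions $\lambda$ of $n$. The right module $(S^\lambda)^*$ has a basis $(f_T)$, indexed by the standard tableaux of shape $\lambda$, with the following properties.
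\begin{itemize}
\item[(H1)] $f_TL_k=r^{2c}f_T$, where $c$ is the content (column minus row) of the box of $T$ containing $k$.
\item[(H2)] $f_Tg_k=rf_T$ if $k$ and $k+1$ lie in the same row of $T$, and $f_Tg_k=-r^{-1}f_T$ if they lie in the same column. Otherwise, exchanging them gives a standard tableau $T'$, and $g_k$ preserves the plane spanned by $f_T$ and $f_{T'}$, where its eigenvalues are $r$ and $-r^{-1}$.
\end{itemize}

\section{Reducibility of the representation}

\begin{theorem}[Levaillant \cite{L1}]\label{main}
Suppose that $r^{2k}\neq1$ for $1\le k\le n$. Then $\V$ is reducible if and only if
\[
l\in\{\,r^{3-2n},\ r^{3-n},\ -r^{3-n},\ -r^3\,\},\qquad\text{or}\qquad l=r\ \text{ and }\ n\ge4 .
\]
\end{theorem}

\noindent\textbf{Proof.} Consider the braids
\[
\rho=g_{n-1}\cdots g_1,\qquad \theta=\rho\,g_1\cdots g_{n-2}=g_{n-1}L_{n-1},
\]
and for an $\IH_n$-module $S$ put
\[
E(S)=\{\xi\in S^*\mid \xi g_k=r\xi\ \text{ for }1\le k\le n-3\}.
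\]
The main point is that $\varphi\mapsto x_{n-1,n}\circ\varphi$ is an isomorphism
\begin{equation}\label{hom}
\Hom_\B(S,\V)\ \cong\ \{\xi\in E(S)\mid \xi\theta=l^{-1}\xi\}.
\end{equation}
Step 1 reduces the theorem to the left side of \eqref{hom}, Steps 2 and 3 prove \eqref{hom}, and Step 4 computes the right side. Only Step 4 uses the hypothesis on $r$.

\medskip
\noindent\emph{Step 1. Every proper submodule of $\V$ is an $\IH_n$-module, but $\V$ is not.}

By (A), $g_k^2+mg_k-1$ kills every coordinate other than $x_{k,k+1}$. Hence $e_k\V\subseteq Fw_{k,k+1}$. The third and fourth lines of \eqref{LK} show that the $w_{ij}$ lie in a single orbit of the braid group, so a proper submodule $\W$ contains none of them. Therefore $e_k\W=0$ for all $k$. On the other hand, \eqref{LK} gives $e_1w_{23}=w_{12}\neq0$.

It follows that $\V$ is reducible if and only if $\Hom_\B(S,\V)\ne0$ for some $\IH_n$-module $S$, which may be taken simple.

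\medskip
\noindent\emph{Step 2. Let vectors $y_{ij}$ of a right $\B$-module satisfy \textup{(A)} in place of the $x_{ij}$. Then each relation \textup{(B$_k$)} for the $y_{ij}$ is equivalent to $y_{n-1,n}\,\theta=l^{-1}y_{n-1,n}$.}

For $j>k+1$ we have $y_{kj}g_{j-1}=y_{k,j-1}-my_{kj}$, and each of $g_{j-2},\dots,g_{k+1}$ multiplies $y_{kj}$ by $r$. Applying the generators one at a time, we get
\[
y_{kn}\,g_{n-1}\cdots g_{k+1}=y_{k,k+1}-m\sum_{j>k+1}r^{j-k-2}y_{kj}.
\]
Multiplied by $g_k$, this is the left side of (B$_k$). Similarly, for $i<k$ we have $y_{i,k+1}g_i^{-1}=y_{i+1,k+1}+my_{i,k+1}$, and each of $g_{i+1}^{-1},\dots,g_{k-1}^{-1}$ multiplies $y_{i,k+1}$ by $r^{-1}$. So
\[
y_{1,k+1}\,g_1^{-1}\cdots g_{k-1}^{-1}=y_{k,k+1}+m\sum_{i<k}r^{i+1-k}y_{i,k+1},
\]
which is the bracket on the right side of (B$_k$). Thus, after multiplication by $g_{k-1}\cdots g_1$, the relation (B$_k$) becomes
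\begin{equation}\tag{C$_k$}
y_{kn}\,\rho=l^{-1}y_{1,k+1}.
\end{equation}
For $k\le n-2$ we have $\rho g_{k+1}=g_k\rho$ by \eqref{shift}, so multiplication by $g_{k+1}$ turns (C$_k$) into (C$_{k+1}$). Finally, multiplication by $g_1\cdots g_{n-2}$ turns (C$_{n-1}$) into $y_{n-1,n}\,\theta=l^{-1}y_{n-1,n}$. All these multiplications are invertible.

\medskip
\noindent\emph{Step 3. Proof of \eqref{hom}.}

A linear map $\varphi\colon S\to\V$ is the same as a family $y_{ij}=x_{ij}\circ\varphi$ in $S^*$. It is a homomorphism exactly when this family satisfies (A) and all the (B$_k$). By Step 2, it suffices to show that $(y_{ij})\mapsto y_{n-1,n}$ is a bijection from the solutions of (A) in $S^*$ onto $E(S)$.

Put $d_{ij}=(g_j\cdots g_{n-1})(g_i\cdots g_{n-2})$. If (A) holds, then $\xi=y_{n-1,n}$ lies in $E(S)$ and $y_{ij}d_{ij}=\xi$, so $\xi$ determines the family. Conversely, take $\xi\in E(S)$ and define $y_{ij}=\xi d_{ij}^{-1}$, so that $y_{n-1,n}=\xi$. We have $d_{ik}=g_kd_{i,k+1}$ for $i<k$, and $d_{kj}=g_kd_{k+1,j}$ for $j>k+1$. This gives the second relation of (A). The third follows because $g_k^2=1-mg_k$ on $S^*$. For the first, let $i,j\notin\{k,k+1\}$. By \eqref{shift},
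\[
g_kd_{ij}=d_{ij}g_{k'},\qquad
k'=\begin{cases}k&\text{if }k+1<i,\\ k-1&\text{if }i<k<j-1,\\ k-2&\text{if }j<k.\end{cases}
\]
In each case $1\le k'\le n-3$, so $y_{ij}g_k=\xi g_{k'}d_{ij}^{-1}=r\,y_{ij}$.

\medskip
\noindent\emph{Step 4. The eigenvalues of $\theta$ on $E(S^\lambda)$.}

The space $E(S^\lambda)$ is spanned by the $f_T$ such that $1,\dots,n-2$ lie in the first row of $T$. Indeed, these vectors belong to it by (H2). In any other tableau $T$ the second row starts with some $k\le n-2$. Then $L_k$ acts on $f_T$ by $r^{-2}$ and on $E(S^\lambda)$ by $r^{2k-2}\ne r^{-2}$, so $f_T$ occurs in no element of $E(S^\lambda)$.

There are five ways to place $n-1$ and $n$ (four if $n=3$). They give the following table, and $E(S^\lambda)=0$ for every other $\lambda$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c}
\lambda&\dim E(S^\lambda)&\text{eigenvalues of }\theta&\text{their inverses}\\\hline
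(n)&1&r\cdot r^{2n-4}&r^{3-2n}\\
(n-2,2),\ n\ge4&1&r\cdot r^{-2}&r\\
(n-2,1,1)&1&-r^{-1}\cdot r^{-2}&-r^3\\
(n-1,1)&2&r^{n-3},\ -r^{n-3}&r^{3-n},\ -r^{3-n}
\end{array}
\]
The first three lines are read from $\theta=g_{n-1}L_{n-1}$ by (H1) and (H2). In the last line, the two tableaux differ by the exchange of $n-1$ and $n$, whose boxes have contents $n-2$ and $-1$. On this plane $\theta^2=L_nL_{n-1}$ is the scalar $r^{2n-6}$, while $\det\theta=\det g_{n-1}\cdot\det L_{n-1}=-r^{2n-6}$. So $r^{n-3}$ and $-r^{n-3}$ each occur once.

By Step 1 and \eqref{hom}, $\V$ is reducible exactly when $l$ appears in the last column.\hfill$\square$

\begin{remark}
The proof in \cite{L1,LW} is an induction on $n$. It uses James's classification of the irreducible representations of small degree, explicit invariant vectors, and separate arguments for $n\le6$ and $n=8$. Step 1 is the starting point of that proof too \cite[Proposition 1]{LW}, and we have only reproved it.

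The other approach known to us is that of Rui and Si \cite{RS}. They construct orthogonal bases for the cell modules of the generic BMW algebra, starting from Enyang's cellular bases, and derive a recursion for all the Gram determinants. This is much more general and needs much more machinery. The proof above uses no structure theory of $\B$.
\end{remark}

\begin{remark}
The idea that exceptional parameters are governed by the contents of two added boxes appears in the work of Doran, Wales and Hanlon \cite{DWH} on Brauer algebras, and Jucys--Murphy elements are the main tool of \cite{RS}. The relations (C$_k$) reflect the familiar description of $\rho$ as a rotation of the punctured disc; compare \cite{K1}. What we believe to be new is the isomorphism \eqref{hom}. Comparing the scalars by which the full twist acts on $S^\lambda$ and on $\V$ would give only a necessary condition on $l^2$. The square root $\theta$ of $L_nL_{n-1}$ also fixes the sign, and its eigenvectors produce the embeddings.
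\end{remark}

\section{The invariant subspaces and their dimensions}

We draw two more consequences from \eqref{hom}. The first contains Theorems 2--6 of \cite{L1} and the classification in \cite{L2}. The second removes the semisimplicity assumption from the criterion; compare \cite{RS}, where the ground field is arbitrary.

\begin{theorem}\label{sub}
Suppose that $r^{2k}\ne1$ for $1\le k\le n$ and that $\V$ is reducible. Unless $l=-r^3$ and $r^{2n}=-1$, there is exactly one nonzero proper submodule $\W$, as follows.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|cccc}
l&r^{3-2n}&\pm r^{3-n}&r\ \ (n\ge4)&-r^3\\\hline
\W&S^{(n)}&S^{(n-1,1)}&S^{(n-2,2)}&S^{(n-2,1,1)}\\
\dim\W&1&n-1&\frac{n(n-3)}2&\frac{(n-1)(n-2)}2
\end{array}
\]
If $l=-r^3$ and $r^{2n}=-1$, there are exactly three: a copy of $S^{(n)}$, a copy of $S^{(n-2,1,1)}$, and their direct sum. In all cases $\V$ is indecomposable, so $\B$ is not semisimple.
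\end{theorem}

\begin{theorem}\label{all}
The criterion of Theorem \ref{main} holds whenever $r^2\neq1$.
\end{theorem}

\noindent\textbf{Proof of Theorem \ref{sub}.} Let $K$ be the sum of all proper submodules. By Step 1, $K$ is an $\IH_n$-module and $K\neq\V$. In particular $\V$ is indecomposable. The module $K$ is semisimple, and $S^\lambda$ occurs in it with multiplicity $\dim\Hom_\B(S^\lambda,\V)$. By \eqref{hom} and Step 4, this is $1$ if $l$ appears in the last column on the line of $\lambda$, and $0$ otherwise.

Up to inversion, the ratio of two entries of that column is one of
\[
-1,\quad -r^2,\quad \pm r^{n-2},\quad \pm r^n,\quad r^{2n-2},\quad -r^{2n}.
\]
Under our hypothesis only the last can equal $1$, and it is the ratio of $-r^3$ to $r^{3-2n}$. The dimensions are the numbers of standard tableaux of the four shapes.\hfill$\square$

\medskip
\noindent\textbf{Proof of Theorem \ref{all}.} Consider the right module
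\[
M=\IH_n\Big/\sum_{k\le n-3}(g_k-r)\IH_n ,
\]
so that $E(S)=\Hom_{\IH_n}(M,S^*)$. By \eqref{shift}, $\theta$ commutes with $g_1,\dots,g_{n-3}$, so left multiplication by $\theta$ induces an endomorphism $\Theta$ of $M$. The right side of \eqref{hom} is the space of homomorphisms from the cokernel of $\Theta-l^{-1}$ to $S^*$. By Steps 1--3, $\V$ is therefore reducible if and only if $l^{-1}$ is an eigenvalue of $\Theta$.

When $\IH_n$ is semisimple we have $M\cong\bigoplus_\lambda E(S^\lambda)^*\otimes(S^\lambda)^*$, with $\Theta$ acting on the first factors by the transpose of $\theta$. By Step 4, its characteristic polynomial is then
\[
(X-r^{2n-3})\,(X^2-r^{2n-6})^{n-1}\,(X-r^{-1})^{\frac{n(n-3)}2}\,(X+r^{-3})^{\frac{(n-1)(n-2)}2}.
\]
For every $r$, the induced module $M$ has the usual basis indexed by the minimal coset representatives of $\mathcal{S}_{n-2}$ in the symmetric group $\mathcal{S}_n$. In this basis the entries of $\Theta$ are fixed Laurent polynomials in $r$. The formula for the characteristic polynomial holds for infinitely many $r$, hence for all $r\neq0$.\hfill$\square$

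\end{document}
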